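\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle h_{#1},#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
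\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rev}{rev}

\begin{document}

\title[Two-sided cyclotomic KLR algebras]
{Symmetry of Tensor Product Multiplicities\\
via Two-sided Cyclotomic\\ Khovanov-Lauda-Rouquier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to three dominant weights of a symmetrizable Kac-Moody
algebra a quotient of the Khovanov-Lauda-Rouquier algebra whose simple
modules give a basis of the corresponding tensor product multiplicity
space. In finite type, we prove that its graded Morita class is
unchanged when the three weights are permuted or simultaneously
dualized. This holds over any base ring and for arbitrary cyclotomic
parameters.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Khovanov-Lauda-Rouquier algebras} $R(\beta)$ of
\cite{KL09,KL11,R08} categorify the negative half of a quantum group
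$U_q(\g)$. A dominant weight $\la$, together with monic polynomials
$a=(a_i)_{i\in I}$ of degrees $\pr{i}{\la}$, defines the
\emph{cyclotomic quotient} $R^a(\beta)$ by the relation $a(x_1)=0$ on
the first strand. Kang and Kashiwara \cite{KK12} proved that these
quotients categorify the integrable module $V(\la)$. Another proof is
due to Webster \cite{Web17}, and Lee \cite{Lee26} has recently treated
extremal weight modules.

This paper concerns the multiplicities in tensor products of such
modules. When $\g$ is of finite type, the number
\[
m(\la,\mu,\nu)=\dim\bigl(V(\la)\otimes V(\mu)\otimes V(\nu)\bigr)^{U_q(\g)}
\]
is symmetric in its three arguments, although its usual descriptions
assign them different roles. We realize it as the number of simple
modules over an algebra given by generators and relations, and we show
that the symmetry holds for the whole module category.

Let $a,b,c$ be families of polynomials as above, of weights
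$\la,\mu,\nu$, and put $\beta=\la+\mu-\nu$ and $n=|\beta|$. The
\emph{two-sided cyclotomic quotient} is
\[
{}^aR^b(\beta)=R(\beta)\big/\bigl(a(x_1),\,b(x_n)\bigr).
\]
A third family of polynomials is hidden in its center. Namely, for an
explicit Laurent series $\Theta_{i,\beta}(t)$ with central
coefficients, the product $a_ib_i\Theta_{i,\beta}$ becomes a monic
polynomial of degree $\pr{i}{\nu}$ in this quotient
(Proposition~\ref{prop:third}). We write $R(a,b;c)$ for the algebra
obtained by setting this polynomial equal to $c_i$. In every
symmetrizable type, $R(a,b;c)$ categorifies the multiplicity space of
$V(\nu)$ in $V(\la)\otimes V(\mu)$ (Theorem~\ref{thm:mult}).

Now let $\g$ be of finite type. We lift the involution
$\la\mapsto\la^*=-w_0\la$ to an involution $a\mapsto a^*$ on families
of polynomials, and set
\[
\cL(a,b,c)=\Mod\bigl(R(a,b;c^*)\bigr).
\]
Our main result (Theorem~\ref{thm:main}) gives equivalences of graded
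categories
\[
\cL(a,b,c)\simeq\cL(b,a,c)\simeq\cL(c,a,b)\simeq\cL(a^*,b^*,c^*).
\]
The algebras involved have different numbers of strands in general.
The relation involving $c$ cannot be omitted (Example~\ref{ex:sl2}).
Since the theorem holds over $\Z$, it identifies decomposition matrices
as well. It also shows that fixing any one of the three weights leaves
only finitely many Morita classes (Corollary~\ref{cor:finite}).

The proof uses a single bimodule. Let $C$ be the projective module
categorifying the lowest weight vector of $V(\la)$. It satisfies the
relation $a$ on its first strand and $a^*$ on its last strand. We cut
the strands into two groups and restrict $C$ to the product of the two
corresponding algebras. The two actions are mutual centralizers. The
main point is that imposing $b$ just to the left of the cut and
imposing $c$ just to the right of it, each with its central relations,
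produce the same quotient of this bimodule (Lemma~\ref{lem:balance}).

Several ingredients have precedents. Theorem~\ref{thm:mult} combines
the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV67}
with the analysis of simple modules in \cite{KL09,LV11}. The two-sided
quotient is implicit in Webster's tensor product algebras \cite{Web17},
whose braiding functors permute tensor factors on the derived level.
The Morita equivalence in Theorem~\ref{thm:lowest} is an instance of
Rouquier's uniqueness of minimal categorifications \cite{R08,R12}; we
adapt his argument in order to have an explicit bimodule. The
principle that a bubble series relates the polynomials annihilating the
dots on $E_i$ and $F_i$ is due to Brundan, Savage and Webster
\cite{BSW20}. Cyclic symmetry of canonical bases of invariants is due
to Lusztig \cite[\S28.2]{Lus93}, and a related duality on localized
module categories was constructed in \cite{KKOP21}. To our knowledge,
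Theorem~\ref{thm:main} is new.

The result is a structure theorem built on \cite{KK12}, and it falls
short of the main open problems on tensor multiplicities. In
particular, we prove neither the saturation conjecture \cite{KM06} in
type $E$ (see \cite{KT99,OAI26} for types $A$ and $D$) nor the Schur
positivity conjecture of \cite{CFS14} (see \cite{Fei26} for recent
progress).

Sections 2 and 3 collect the facts that we use about highest weight
modules and cyclotomic quotients. Section 4 introduces $R(a,b;c)$ and
computes its Grothendieck group. The bimodule is constructed in
Section 5, and the symmetry is proved in Section 6.

\section{Highest weight modules and multiplicity spaces}

We fix a symmetrizable Cartan datum with Cartan matrix
$(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$, simple coroots $h_i$ and
invariant form $(\ |\ )$. Let $P^+$ be the set of dominant integral
weights and $Q^+=\sum_i\Z_{\ge0}\alpha_i$. The height of $\beta\in Q^+$
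is denoted by $|\beta|$, and $I^\beta$ is the set of sequences
$\bi=(i_1,\dots,i_n)$ with $\sum_k\alpha_{i_k}=\beta$.

For $\la\in P^+$, let $V(\la)$ be the irreducible $U_q(\g)$-module with
highest weight vector $v_\la$. Put $\A=\Z[q,q^{-1}]$. We write
$V_\A(\la)$ for the $\A$-form generated by $v_\la$ under divided powers,
and $V_\A(\la)^\vee$ for its dual lattice.

\begin{Lem}[cf.\ \cite{PRV67}]\label{lem:PRV}
For $\la,\mu,\nu\in P^+$, the space
$\Hom_{U_q(\g)}(V(\nu),V(\la)\otimes V(\mu))$ is isomorphic to
\[
M_{\la,\mu}^\nu=\{v\in V(\la)_{\nu-\mu}\mid
e_i^{\pr{i}{\mu}+1}v=0\text{ for all }i\in I\}.
\]
\end{Lem}

\begin{proof}
Singular vectors in the tensor product correspond to
$U_q^+(\g)$-linear maps from the graded dual of $V(\mu)$ to $V(\la)$.
This dual is generated over $U_q^+(\g)$ by a vector $v$ of weight
$-\mu$, with defining relations $e_i^{\pr{i}{\mu}+1}v=0$.
\end{proof}

Specializing $V_\A(\la)$ at $q=1$ and tensoring with $\Q$ gives the
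irreducible $\g$-module $\overline V(\la)$. It has a unique bilinear
form, with orthogonal weight spaces, such that
\begin{equation}\label{eq:form}
(v_\la,v_\la)=1,\qquad (f_iu,v)=(u,e_iv).
\end{equation}
This form is symmetric. For $\bj=(j_1,\dots,j_m)$ we put
$e_\bj=e_{j_1}\cdots e_{j_m}$ and $f_\bj=f_{j_1}\cdots f_{j_m}$.

Suppose that $\g$ is of finite type. A reduced expression
$w_0=s_{i_l}\cdots s_{i_1}$ gives the lowest weight vector
\begin{equation}\label{eq:vminus}
v_-=f_{i_l}^{(m_l)}\cdots f_{i_1}^{(m_1)}v_\la\in\overline V(\la),
\qquad m_k=\pr{i_k}{s_{i_{k-1}}\cdots s_{i_1}\la}.
\end{equation}

\begin{Lem}\label{lem:gram}
The vectors $e_\bj v_-$ span $\overline V(\la)$, and
\[
(e_\bj v_-,e_\bl v_-)=(f_\bj v_{\la^*},f_\bl v_{\la^*})
\]
for all sequences $\bj,\bl$.
\end{Lem}

\begin{proof}
If $e_iv=0$ and $h_iv=mv$, then $e_i^{(m)}f_i^{(m)}v=v$. Hence
$(v_-,v_-)=1$. After a twist by the automorphism exchanging $e_i$ and
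$f_i$, the module $\overline V(\la)$ becomes $\overline V(\la^*)$ with
highest weight vector $v_-$, and the form still satisfies
\eqref{eq:form}.
\end{proof}

\section{The Khovanov-Lauda-Rouquier algebras}

We follow the conventions of \cite{KK12}. The base ring is a graded
commutative ring $\kk=\bigoplus_{d\ge0}\kk_d$. We fix polynomials
$Q_{ij}(u,v)=Q_{ji}(v,u)\in\kk[u,v]$ with $Q_{ii}=0$. For $i\ne j$, we
require that $Q_{ij}$ be homogeneous of degree $-2(\alpha_i|\alpha_j)$
when $\deg u=(\alpha_i|\alpha_i)$ and $\deg v=(\alpha_j|\alpha_j)$, and
that the coefficient $t_{ij}$ of $u^{-a_{ij}}$ lie in $\kk_0^\times$.

\begin{Def}
For $\beta\in Q^+$ of height $n$, the $\kk$-algebra $R(\beta)$ is
generated by orthogonal idempotents $e(\bi)$ $(\bi\in I^\beta)$ with sum
$1$, by elements $x_1,\dots,x_n$ commuting with one another and with
the $e(\bi)$, and by $\tau_1,\dots,\tau_{n-1}$, subject to
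\begin{align*}
&\tau_ke(\bi)=e(s_k\bi)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
&\tau_k^2e(\bi)=Q_{i_k,i_{k+1}}(x_k,x_{k+1})e(\bi),\\
&(\tau_kx_l-x_{s_k(l)}\tau_k)e(\bi)
=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\bi),\\
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\bi)\\
&\qquad=\delta_{i_k,i_{k+2}}
\frac{Q_{i_k,i_{k+1}}(x_k,x_{k+1})-Q_{i_k,i_{k+1}}(x_{k+2},x_{k+1})}
{x_k-x_{k+2}}\,e(\bi).
\end{align*}
It is graded by $\deg x_ke(\bi)=(\alpha_{i_k}|\alpha_{i_k})$ and
$\deg\tau_ke(\bi)=-(\alpha_{i_k}|\alpha_{i_{k+1}})$. We put
$R(\beta)=0$ for $\beta\notin Q^+$.
\end{Def}

There is an anti-involution $\psi$ fixing all generators, and an
involutive automorphism
\[
\rev\colon\ e(i_1,\dots,i_n)\mapsto e(i_n,\dots,i_1),\quad
x_k\mapsto x_{n+1-k},\quad \tau_k\mapsto-\tau_{n-k}.
\]
Juxtaposition maps $R(\beta)\otimes R(\gamma)$ to $R(\beta+\gamma)$. The
image of $1$ is denoted by $e(\beta,\gamma)$, and we abbreviate
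$e(\beta,\alpha_i)$ to $e(\beta,i)$.

The monic polynomials
\begin{align*}
X_i(t)&=\sum_{\bi\in I^\beta}\ \prod_{k:\,i_k=i}(t-x_k)\,e(\bi),\\
Y_i(t)&=\sum_{\bi\in I^\beta}\ \prod_{k:\,i_k\ne i}
t_{i,i_k}^{-1}Q_{i,i_k}(t,x_k)\,e(\bi)
\end{align*}
have central coefficients. We expand
\[
\Theta_{i,\beta}(t)=Y_i(t)/X_i(t)^2
\]
as a Laurent series in $t^{-1}$. Its leading term is
$t^{-\pr{i}{\beta}}$, and its other coefficients are central of positive
degree and fixed by $\psi$ and $\rev$. From the definition,
\begin{equation}\label{eq:mult}
\Theta_{i,\beta+\gamma}\,e(\beta,\gamma)
=\Theta_{i,\beta}\otimes\Theta_{i,\gamma}.
\end{equation}
For a Laurent series $f$ in $t^{-1}$, we write $[f]_+$ for its polynomial
part and $\Res f$ for its coefficient of $t^{-1}$.

A \emph{family of weight} $\la\in P^+$ is a collection $a=(a_i)_{i\in I}$
of monic polynomials $a_i\in\kk[t]$ of degree $\pr{i}{\la}$ in $t$, with
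$a_i$ homogeneous when $\deg t=(\alpha_i|\alpha_i)$. We put
$a(x_k)=\sum_\bi a_{i_k}(x_k)e(\bi)$ and
\[
R^a(\beta)=R(\beta)/(a(x_1)).
\]
Here and below, relations on strands are omitted when $\beta=0$. For an
$R^a(\beta)$-module $M$, set
\[
E_iM=e(\beta-\alpha_i,i)M,\qquad
F_iM=R^a(\beta+\alpha_i)e(\beta,i)\otimes_{R^a(\beta)}M.
\]
The functor $F_i$ is left adjoint to $E_i$. We use $\Mod$ for graded
modules and $\Proj$ for finitely generated graded projective modules.
When $\kk_0$ is a field, $\Rep$ denotes graded modules of finite
dimension over $\kk_0$. The spaces $\Hom$ and $\End$ include maps of all
degrees.

The following theorem collects everything that we need from \cite{KK12}.

\begin{Thm}[\cite{KK12}]\label{thm:KK}
Let $a$ be a family of weight $\la$, and let $\beta\in Q^+$ have
height $n$.
\begin{enumerate}[{\rm(a)}]
\item $R^a(\beta)$ is a finitely generated projective $\kk$-module, and
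$E_i$ preserves finitely generated projective modules.

\item If $\kk_0$ is a field, then
\[
\bigoplus_\beta[\Proj R^a(\beta)]\simeq V_\A(\la),\qquad
\bigoplus_\beta[\Rep R^a(\beta)]\simeq V_\A(\la)^\vee,
\]
and $E_i,F_i$ induce $e_i,f_i$ up to powers of $q$ depending on the
weight.

\item For an $R^a(\beta)$-module $M$, consider the maps
\begin{align*}
\sigma&\colon F_iE_jM\to E_jF_iM,&
r\otimes y&\mapsto r\tau_ne(\beta,i)\otimes y,\\
\pi_k&\colon F_iE_iM\to M,& r\otimes y&\mapsto rx_n^ky.
\end{align*}
If $i\ne j$, then $\sigma$ is an isomorphism. If $i=j$ and
$\pr{i}{\la-\beta}\ge0$, then $\sigma$ is a split monomorphism. If $i=j$
and $\pr{i}{\la-\beta}=-h\le0$, then
$(\sigma,\pi_0,\dots,\pi_{h-1})$ is an isomorphism onto
$E_iF_iM\oplus M^{\oplus h}$.

\item For each $i$ there are finitely many elements
\[
u_s\in R^a(\beta)e(\beta-\alpha_i,i),\qquad
v_s\in e(\beta-\alpha_i,i)R^a(\beta)
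\]
such that, for every $f\in\kk[t]$,
\begin{align}
\sum_su_sf(x_n)v_s&=\Res(fa_i\Theta_{i,\beta}),\label{eq:bubble}\\
\sum_su_sf(x_n)\tau_nv_s\,e(\beta,i)
&=-[fa_i\Theta_{i,\beta}]_+(x_{n+1})\,e(\beta,i).\label{eq:curl}
\end{align}
These identities hold in $R^a(\beta)$ and $R^a(\beta+\alpha_i)$
respectively. The sums are empty if $\beta-\alpha_i\notin Q^+$.
\end{enumerate}
\end{Thm}

Part (a) is \cite[Corollaries 4.4, 4.6 and Remark 4.20]{KK12}, part (b)
is \cite[Theorem 6.2]{KK12}, and part (c) is
\cite[Theorems 5.1 and 5.2]{KK12}. Part (d) is contained in
\cite[\S5.2]{KK12}, as follows. In the notation used there,
$F(\psi_k)+\varphi_k$ lies in the image of $P$ and so vanishes in the
cyclotomic quotient, while
\[
\psi_{k+1}=\psi_k(x_n\otimes1),\qquad
E(\psi_k)=\varphi_{k+1}-\varphi_kt.
\]
By \cite[Lemma 5.5]{KK12}, we have
$\gamma\varphi_k=[t^ka_i\Theta_{i,\beta}]_+$, where $\gamma$ is a unit.
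Writing $\gamma\psi_0=\sum_su_s\otimes v_s$ gives (d) for $f=t^k$, and
the general case follows by linearity.

By a \emph{residue field} of $\kk$ we mean a quotient
$\kk/(\mathfrak m+\kk_{>0})$, with $\mathfrak m$ a maximal ideal of
$\kk_0$. By Nakayama's lemma, a finitely generated graded $\kk$-module
is zero if it vanishes over all residue fields. Consequently, a graded
map between finitely generated graded projective $\kk$-modules is
bijective if it is so over all residue fields. Note also that, if $P$ is
a finitely generated projective $R^a(\beta)$-module, then $\End(P)$ is
finitely generated and projective over $\kk$, and its formation commutes
with base change.

\begin{Lem}\label{lem:hom}
If $\kk=\kk_0$ is a field and $P,P'\in\Proj R^a(\beta)$, then
$\dim\Hom(P,P')=([P],[P'])$, where the classes are taken in
$\overline V(\la)$.
\end{Lem}

\begin{proof}
By Theorem~\ref{thm:KK}(b), the left side defines a bilinear form on
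$\overline V(\la)$. It satisfies \eqref{eq:form} by adjunction.
\end{proof}

\section{The two-sided cyclotomic quotients}

\subsection{The third family of polynomials}

Let $a$ and $b$ be families of weights $\la$ and $\mu$, and let
$n=|\beta|$. We denote by $\cI_b$ the ideal of $R^a(\beta)$ generated by
$b(x_n)$, and put ${}^aR^b(\beta)=R^a(\beta)/\cI_b$.

\begin{Prop}\label{prop:third}
Let $i\in I$.
\begin{enumerate}[{\rm(a)}]
\item Over ${}^aR^b(\beta)$, the series $a_ib_i\Theta_{i,\beta}$ is a
polynomial. In particular, ${}^aR^b(\beta)=0$ unless $\la+\mu-\beta$ is
dominant.
\item In $R^a(\beta+\alpha_i)$ we have
\[
[a_ib_i\Theta_{i,\beta}]_+(x_{n+1})\,e(\beta,i)
\in\cI_b\cdot e(\beta,i)R^a(\beta+\alpha_i)e(\beta,i).
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Since $u_s=u_se(\beta-\alpha_i,i)$, we have
$u_sb_i(x_n)=u_sb(x_n)\in\cI_b$. Taking $f=b_it^k$ in \eqref{eq:bubble}
shows that the coefficient of $t^{-k-1}$ in $a_ib_i\Theta_{i,\beta}$ lies
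in $\cI_b$ for all $k\ge0$. The leading term of this series is
$t^{\pr{i}{\la+\mu-\beta}}$, so $1\in\cI_b$ if the exponent is negative.
This proves (a). Part (b) is \eqref{eq:curl} with $f=b_i$.
\end{proof}

\begin{Def}
Let $a,b,c$ be families of weights $\la,\mu,\nu$, and let
$\beta=\la+\mu-\nu$. The graded algebra $R(a,b;c)$ is the quotient of
${}^aR^b(\beta)$ by the coefficients of
$a_ib_i\Theta_{i,\beta}-c_i$ for all $i\in I$.
\end{Def}

The maps $\psi$ and $\rev$ induce isomorphisms
\begin{equation}\label{eq:easy}
R(a,b;c)^{\mathrm{op}}\simeq R(a,b;c)\simeq R(b,a;c).
\end{equation}

\subsection{Categorification of multiplicity spaces}

\begin{Thm}\label{thm:mult}
Suppose that $\kk_0$ is a field. The isomorphism of
Theorem~{\rm\ref{thm:KK}(b)} restricts to
\[
[\Rep R(a,b;c)]\simeq V_\A(\la)^\vee\cap M_{\la,\mu}^\nu.
\]
Hence the number of simple graded $R(a,b;c)$-modules, up to shift, is
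the multiplicity of $V(\nu)$ in $V(\la)\otimes V(\mu)$.
\end{Thm}

For a simple graded $R(\beta)$-module $L$, let $\eps_i(L)$ be the largest
$k$ with $E_i^kL\ne0$. We recall a standard fact (\cite[\S3.2]{KL09};
see \cite{KOP12} for general $Q_{ij}$). If $k=\eps_i(L)$, then
\begin{equation}\label{eq:simple}
e(\beta-k\alpha_i,k\alpha_i)L\simeq L'\boxtimes L(i^k),
\end{equation}
where $L'$ is simple with $E_iL'=0$, and $L$ is the only simple quotient
of the induced module $L'\circ L(i^k)$. Here $L(i^k)$ is the simple
module of the nil-Hecke algebra $R(k\alpha_i)$. It is the coinvariant
algebra of $S_k$, so each dot acts on it with nilpotency degree $k$.

\begin{Lem}[cf.\ \cite{LV11}]\label{lem:nil}
We have $x_n^dE_iL=0$ if and only if $d\ge\eps_i(L)$.
\end{Lem}

\begin{proof}
We may assume $k=\eps_i(L)>0$. By \eqref{eq:simple},
$x_n^{k-1}E_iL\ne0$. Since $E_iL'=0$, the shuffles contributing to
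$E_i(L'\circ L(i^k))$ fix the last strand. This space is therefore
generated by $L'\boxtimes L(i^k)$ over $R(\beta-\alpha_i)$, which
commutes with $x_n$. So it is killed by $x_n^k$, and so is its quotient
$E_iL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Central elements of positive degree kill every simple graded module.
Thus the relations $a_ib_i\Theta_{i,\beta}=c_i$ hold on each simple graded
$R^a(\beta)$-module $L$, and $b_i(t)$ acts on it as $t^{\pr{i}{\mu}}$. By
Lemma~\ref{lem:nil}, $L$ is an $R(a,b;c)$-module exactly when
$\eps_i(L)\le\pr{i}{\mu}$ for all $i$. In that case
$[L]\in M_{\la,\mu}^\nu$.

Conversely, write $0\ne v\in M_{\la,\mu}^\nu$ as $\sum_Lz_L[L]$, where $L$
runs over the simple modules up to shift. Fix $i$, and let $k$ be the
maximum of $\eps_i(L)$ over those $L$ with $z_L\ne0$. By
\eqref{eq:simple}, the operator $e_i^k$ sends the classes with
$\eps_i(L)=k$ to nonzero multiples of distinct simple classes. It kills
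the other classes in $v$. Hence $e_i^kv\ne0$, which gives
$k\le\pr{i}{\mu}$. The last assertion follows from Lemma~\ref{lem:PRV}.
\end{proof}

\section{The lowest weight bimodule}

From now on, $\g$ is a finite-dimensional semisimple Lie algebra.

\subsection{The module $C$ and the dual family}

Let $a$ be a family of weight $\la$. Put $\beta_0=\la+\la^*$ and
$n_0=|\beta_0|$. With the notation of \eqref{eq:vminus}, let
$\bi_0=(i_1^{m_1},\dots,i_l^{m_l})\in I^{\beta_0}$. The nil-Hecke algebra
$R(m\alpha_i)$ is a matrix algebra of size $m!$ over its center. Choose a
homogeneous diagonal matrix unit in each $R(m_k\alpha_{i_k})$, let
$e_0\in R(\beta_0)$ be their juxtaposition, and set
\[
C=R^a(\beta_0)e_0.
\]
Apart from the grading, $R^a(\beta_0)e(\bi_0)$ is the sum of
$m_1!\cdots m_l!$ copies of $C$. Hence the class of $C$ over any residue
field is $v_-$. By Lemmas~\ref{lem:gram} and \ref{lem:hom},
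Theorem~\ref{thm:KK}(b) and Nakayama's lemma,
\begin{equation}\label{eq:C}
\End(C)=\kk,\qquad R^a(\beta)=0\ \text{ if }\ \beta_0-\beta\notin Q^+.
\end{equation}
In particular $F_iC=0$ for all $i$.

Let $h=\pr{i}{\la^*}$. By Theorem~\ref{thm:KK}(c), the maps
$\pi_0,\dots,\pi_{h-1}$ identify $F_iE_iC$ with $C^{\oplus h}$. By
adjunction, $\End(E_iC)\simeq\Hom(F_iE_iC,C)$ is free over $\kk$ with basis
$1,x_{n_0},\dots,x_{n_0}^{h-1}$. This justifies the following definition.

\begin{Def}
The \emph{dual family} $a^*$ is the unique family of weight $\la^*$ such
that $a^*(x_{n_0})C=0$.
\end{Def}

Thus $C$ is a module over ${}^aR^{a^*}(\beta_0)$. Let
$\beta+\gamma=\beta_0$ with $\beta,\gamma\in Q^+$, let $m=|\gamma|$, and put
\begin{equation}\label{eq:ABP}
A=R^a(\beta),\qquad B=R(\gamma)/(a^*(x_m)),\qquad P=e(\beta,\gamma)C.
\end{equation}
The algebras $A$ and $B$ have commuting left actions on $P$, through the
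first $|\beta|$ and the last $m$ strands. The map $\rev$ identifies $B$
with $R^{a^*}(\gamma)$.

\begin{Thm}\label{thm:lowest}
The module $P$ is a finitely generated projective generator for $A$, and
the action of $B$ gives an isomorphism $B\simeq\End_A(P)$.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:lowest}}

For $\bj=(j_1,\dots,j_m)\in I^\gamma$, write
$E_\bj C=E_{j_1}\cdots E_{j_m}C$, so that $P=\bigoplus_\bj E_\bj C$. An
element of $e(\bl)R(\gamma)e(\bj)$, acting on the last $m$ strands, gives
a homomorphism $E_\bj C\to E_\bl C$.

\begin{Lem}\label{lem:span}
Let $\bj\in I^\gamma$, and let $N$ be an
$R^a(\beta_0-\gamma+\alpha_i)$-module. Every homomorphism
$f\colon E_\bj C\to E_iN$ is a finite sum of maps $E_i(g)\circ r$, where
\[
r\in e(i,\bl)R(\gamma)e(\bj),\qquad g\in\Hom(E_\bl C,N),\qquad
\bl\in I^{\gamma-\alpha_i}.
\]
\end{Lem}

\begin{proof}
We use induction on $m=|\gamma|$. If $m=0$, then $N=0$ by \eqref{eq:C}.
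Otherwise, write $\bj=(j,\bj')$ and $M=E_{\bj'}C$. The module $M$ has
$n=n_0-m+1$ strands.

By adjunction, $f\colon E_jM\to E_iN$ corresponds to a map
$F_iE_jM\to N$. Theorem~\ref{thm:KK}(c) shows that the latter has the form
$g\sigma+\sum_kg_k\pi_k$, with $g\colon E_jF_iM\to N$ and
$g_k\colon M\to N$. The terms $g_k\pi_k$ occur only when $i=j$. If
$\eta\colon M\to E_iF_iM$ is the unit, this means that
\[
f(y)=g\bigl(\tau_n\eta(y)\bigr)+\sum_kg_k(x_n^ky)\qquad(y\in E_jM).
\]
The terms in the sum over $k$ are of the required form.

The induction hypothesis applies to
$\eta\colon E_{\bj'}C\to E_i(F_iM)$. It expresses $\eta$ as a sum of maps
$E_i(g')\circ r'$, where $r'\colon E_{\bj'}C\to E_{(i,\bl')}C$ acts on the
last $m-1$ strands and $g'\colon E_{\bl'}C\to F_iM$. The map $g'$ is linear
over the algebra on $n+1$ strands, so it commutes with $\tau_n$. Thus
$g(\tau_n\eta(y))$ is a sum of terms
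\[
\bigl(g\circ E_j(g')\bigr)(\tau_nr'y).
\]
Here $\tau_nr'$ acts on the last $m$ strands and maps $E_\bj C$ to
$E_{(i,j,\bl')}C$. These terms have the required form with $\bl=(j,\bl')$.
\end{proof}

Apply the lemma to modules $N$ of the form $E_{\bl'}C$. By a second
induction on $m$, applied to the maps $g$, every homomorphism
$E_\bj C\to E_\bl C$ comes from $R(\gamma)$. Hence $B\to\End_A(P)$ is
surjective.

By Theorem~\ref{thm:KK}(a), $P$ is finitely generated and projective over
$A$, and both $B$ and $\End_A(P)$ are finitely generated and projective
over $\kk$. Over a residue field, Lemmas~\ref{lem:hom} and \ref{lem:gram}
give
\[
\dim\End_A(P)=\sum_{\bj,\bl\in I^\gamma}(e_\bj v_-,e_\bl v_-)
=\sum_{\bj,\bl\in I^\gamma}(f_\bj v_{\la^*},f_\bl v_{\la^*})=\dim B.
\]
So the surjection is bijective over each residue field, and therefore
over $\kk$.

Over a residue field, the classes $[E_\bj C]=e_\bj v_-$ span the weight
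space $\overline V(\la)_{\la-\beta}$. This space has a basis consisting of
the indecomposable projective $A$-modules up to shift. Each of them must
then be a summand of $P$, so the trace ideal of $P$ is all of $A$. The
quotient of $A$ by the trace ideal of a finitely generated projective
module commutes with base change. By Nakayama's lemma, $P$ is a generator
over $\kk$ as well. \qed

\begin{Cor}\label{cor:star}
The family $a^*$ is characterized by the identities
$a_ia_i^*\Theta_{i,\beta_0}=1$ in $R^a(\beta_0)$. The map $a\mapsto a^*$
commutes with base change, and $a^{**}=a$.
\end{Cor}

\begin{proof}
The series $a_ia_i^*\Theta_{i,\beta_0}$ has leading term $1$, so it equals
$1$ on $C$ by Proposition~\ref{prop:third}(a). The module $C$ is faithful
over $R^a(\beta_0)$, by Theorem~\ref{thm:lowest} with $\gamma=0$, and over
$\kk$, by \eqref{eq:C}. This proves the characterization and the
compatibility with base change. The twist of $C$ by $\rev$ is an
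$R^{a^*}(\beta_0)$-module. Both $a_i^*a_i^{**}\Theta_{i,\beta_0}$ and
$a_i^*a_i\Theta_{i,\beta_0}$ act on it as $1$, whence $a^{**}=a$.
\end{proof}

\section{Symmetry in the three weights}

Recall that $\cL(a,b,c)=\Mod(R(a,b;c^*))$.

\begin{Thm}\label{thm:main}
Let $\g$ be of finite type, and let $a,b,c$ be families of arbitrary
dominant weights over $\kk$.
\begin{enumerate}[{\rm(a)}]
\item The $\kk$-algebras $R(a,b;c)$ and $R(c,a^*;b)$ are graded Morita
equivalent.
\item Up to a $\kk$-linear equivalence commuting with grading shifts, the
category $\cL(a,b,c)$ is unchanged by any permutation of $(a,b,c)$ and by
$(a,b,c)\mapsto(a^*,b^*,c^*)$.
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\la,\mu,\nu$ be the weights of $a,b,c$. The two algebras in (a) are
quotients of $R(\beta)$ and $R(\gamma)$, where
\[
\beta=\la+\mu-\nu,\qquad\gamma=\nu+\la^*-\mu.
\]
Thus $\beta+\gamma=\beta_0$. If $\beta$ or $\gamma$ is not in $Q^+$, both
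algebras vanish, by \eqref{eq:C} for $a$ and $a^*$. So we assume
$\beta,\gamma\in Q^+$, put $n=|\beta|$, and use the notation
\eqref{eq:ABP}. Define two-sided ideals by
\[
A/\cI=R(a,b;c),\qquad B/\cJ=R(c,a^*;b).
\]

\begin{Lem}\label{lem:balance}
We have $\cI P=\cJ P$.
\end{Lem}

\begin{proof}
As the two actions commute, $P/\cI P$ is a $B$-module. We show that the
generators of $\cJ$ kill it.

Consider first the central generators. Since $C$ is a module over
${}^aR^{a^*}(\beta_0)$, Proposition~\ref{prop:third}(a) and
\eqref{eq:mult} give
$(a_i\Theta_{i,\beta})(a_i^*\Theta_{i,\gamma})=1$ on $P$. Therefore
\[
c_ia_i^*\Theta_{i,\gamma}-b_i
=a_i^*\Theta_{i,\gamma}\,(c_i-a_ib_i\Theta_{i,\beta})
\quad\text{on }P.
\]
The coefficients of the last factor belong to $\cI$. Hence the
coefficients of the left side map $P$ into $\cI P$.

The remaining generator, present when $\gamma\ne0$, is $c$ evaluated on
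the first strand of $B$. It acts on $P$ as
$\sum_ic_i(x_{n+1})e(\beta,i)$, where $R^a(\beta+\alpha_i)$ acts on the
first $n+1$ strands of $C$. The polynomials $c_i$ and
$[a_ib_i\Theta_{i,\beta}]_+$ agree modulo $\cI$, and $\cI_b\subset\cI$. By
Proposition~\ref{prop:third}(b),
\[
c_i(x_{n+1})e(\beta,i)\in
\cI\cdot e(\beta,i)R^a(\beta+\alpha_i)e(\beta,i).
\]
The algebra $e(\beta,i)R^a(\beta+\alpha_i)e(\beta,i)$ preserves
$P\subset C$. So this generator also maps $P$ into $\cI P$, and we obtain
$\cJ P\subset\cI P$.

The only property of $C$ used above is that it is a module over
${}^aR^{a^*}(\beta_0)$. Its twist by $\rev$ is a module over
${}^{a^*}R^a(\beta_0)$. The same argument, with
$(a,a^*,b,c,\beta,\gamma)$ replaced by $(a^*,a,c,b,\gamma,\beta)$, gives
the opposite inclusion.
\end{proof}

By Theorem~\ref{thm:lowest}, $\overline P=P/\cI P$ is a finitely generated
graded projective generator for $A/\cI$. Since $P$ is projective, every
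endomorphism of $\overline P$ lifts to $P$. Thus
$B\to\End_{A/\cI}(\overline P)$ is surjective, and by
Lemma~\ref{lem:balance} its kernel is
\[
\{r\in B\mid rP\subset\cJ P\}.
\]
A finitely generated projective module is a generator over its
endomorphism ring. So $B$ is a direct summand of a sum of copies of $P$
as a left $B$-module, and $rP\subset\cJ P$ implies $rB\subset\cJ$. The
kernel is therefore $\cJ$, and
\[
\End_{R(a,b;c)}(\overline P)\simeq R(c,a^*;b).
\]
Together with the first isomorphism in \eqref{eq:easy}, this proves (a).

Applying (a) to $(a,b,c^*)$ and using Corollary~\ref{cor:star}, we get
\[
\cL(a,b,c)\simeq\cL(c^*,a^*,b^*).
\]
Three iterations give $\cL(a^*,b^*,c^*)$, and four give $\cL(c,a,b)$. The
second isomorphism in \eqref{eq:easy} exchanges $a$ and $b$. This
proves (b). \qed

\subsection{Consequences}

For generic parameters, the theorem is a statement about the two-sided
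quotients themselves. Let $\mathbf R(\la,\mu,\nu)$ denote
${}^aR^b(\la+\mu-\nu^*)$, where the non-leading coefficients of $a$ and $b$
are indeterminates adjoined to $\kk$.

\begin{Cor}
The graded Morita class of the $\kk$-algebra $\mathbf R(\la,\mu,\nu)$ is
symmetric in $\la,\mu,\nu$.
\end{Cor}

\begin{proof}
Adjoin also the coefficients of a generic family $c$ of weight $\nu$. By
Corollary~\ref{cor:star}, passing from $c$ to $c^*$ is an invertible change
of these variables. By Proposition~\ref{prop:third}(a), the relations
$a_ib_i\Theta_{i,\beta}=c_i^*$ merely eliminate the new variables. Hence
$R(a,b;c^*)\simeq\mathbf R(\la,\mu,\nu)$, and Theorem~\ref{thm:main}
applies.
\end{proof}

Next take $\kk=\Z$. There is then only one family of each weight, and we
denote it by that weight. A simple module over
$\Q\otimes R(\la,\mu;\nu^*)$ contains a stable lattice, which can be reduced
modulo a prime $p$. The composition multiplicities of these reductions,
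with gradings ignored, form a matrix $D_p(\la,\mu,\nu)$. By
Theorem~\ref{thm:mult}, it is square of size $m(\la,\mu,\nu)$.

\begin{Cor}\label{cor:finite}\hfill
\begin{enumerate}[{\rm(a)}]
\item Up to the order of its rows and columns, $D_p(\la,\mu,\nu)$ is
symmetric in $\la,\mu,\nu$.
\item For fixed $\nu$, the rings $R(\la,\mu;\nu^*)$ with $\la,\mu\in P^+$
belong to finitely many graded Morita classes.
\item There is a bound $p(\nu)$, independent of $\la$ and $\mu$, such that
all simple modules over $\Q\otimes R(\la,\mu;\nu^*)$ have simple reduction
modulo every prime $p>p(\nu)$.
\end{enumerate}
\end{Cor}

\begin{proof}
A Morita equivalence over $\Z$ is exact, preserves lattices and commutes
with base change. This gives (a).

By Theorem~\ref{thm:main}, the ring in (b) may be replaced by
$R(\nu,\la;\mu^*)$. This is a quotient of $R^\nu(\gamma)$ for some $\gamma$,
and only finitely many of the latter rings are nonzero. In each of them
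the dots are nilpotent, so the relation on the last strand defines one of
finitely many ideals. The central relations read
$\Theta_{i,\gamma}=t^{-\pr{i}{\gamma}}$ and depend only on $\gamma$. This
proves (b).

For (c), it now suffices to treat finitely many simple modules. Each is
absolutely simple \cite{KL09,KOP12}. The ring therefore maps onto the
endomorphism ring of a stable lattice after finitely many primes are
inverted, and the reduction at any other prime is simple.
\end{proof}

\begin{Ex}\label{ex:sl2}
Let $\g=\mathfrak{sl}_2$. The algebra $R(n\alpha)$ is a matrix algebra over
the polynomial ring in the coefficients of $f=X(t)$, and $\Theta=f^{-2}$.
The two cyclotomic relations say that $f$ divides $a$ and $b$. Hence
$a^*=a$, and $R(a,b;c)$ is Morita equivalent to the coordinate ring of the
scheme of factorizations into monic polynomials
\[
a=fg,\qquad b=fh,\qquad c=gh.
\]
Here the symmetry is visible.

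Over a field, the two-sided quotients for the weights $(2,3,3)$ and
$(3,3,2)$ are Morita equivalent to $\kk[x]/(x^2)$ and $\kk[x]/(x^3)$
respectively, so they are not Morita equivalent to each other. Once the
relation involving $c$ is imposed, both become $\kk[x]/(x^2,2x)$.
\end{Ex}

\end{document}
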